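\documentclass[aps,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,color,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Many-body self-pinning beyond all orders in the anisotropic fermionic $t$-$J$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large $J/t$ the fermionic $t$-$J$ chain supports entangled spin bound states, and simulations of short chains have found that their populations stay partly pinned to the initial values. We prove that a generic exchange anisotropy makes this self-pinning complete and extends it beyond all orders in $t/J$, uniformly in the chain length. The reason is arithmetic: for transcendental anisotropy, a collection of bound states of any lengths is degenerate only with collections of the same lengths, at fixed particle number. When the hopping is switched on smoothly, the density of each species therefore changes by $O(t/J)$ up to times $(J/t)^{c\ln\ln(J/t)}$ for almost every anisotropy. For singlet pairs the time improves to $\exp[c\ln^2(J/t)]$. We also find crystals that stay frozen for these times, and exponentially many density patterns that are pinned for any prescribed power of $J/t$. The isotropic point is a resonance at which these conclusions fail on the time scale $J/t^2$.
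\end{abstract}

\maketitle

\textcolor{blue}{\em Introduction.}-- Hilbert space fragmentation (HSF) allows a clean many-body system to remember its initial state \cite{Sala,Khemani}. The disconnected Krylov subspaces are usually spanned by product states, but fragmentation in entangled bases also occurs \cite{MM,Han,ZYC}. The $t$-$J$ chain offers both kinds. At weak exchange it is nearly fragmented by its spin pattern \cite{RMH}. For strong exchange, Zhang, Zhou, Wang and Liu \cite{source} proposed a Rydberg-dressed tweezer realization and identified subspaces built from a singlet pair $\mathrm A$ and two spin-$\frac12$ trimers $\mathrm B$ and $\mathrm C$. They found that the numbers of pairs and trimers retain a memory of the initial state, and named this the many-body self-pinning effect. Their evidence is second-order perturbation theory, a check of degeneracies for clusters of up to seven particles, and simulations of up to 20 sites. The pinning they obtain is partial. Its fate at high orders and in long chains was left open.

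The available rigorous theories of slow relaxation do not settle this. One class requires the dominant Hamiltonian to be a commuting local charge with integer spectrum \cite{ADHH,Gallone}, or a nonresonant combination of finitely many such charges \cite{DRV,Else}. A second requires a spectral gap, or a state that is a local extremum of the energy \cite{YL,YSL}. Here the exchange terms do not commute, and clusters of all lengths contribute unboundedly many energy scales. Nor is there a local extremum: near the isotropic point, breaking a pair raises the energy and merging two pairs lowers it. Slow dynamics without disorder has also been studied for bosons at high density \cite{DRH} and for light particles confined by heavy ones \cite{SSM}, where the energy mismatches come from randomness in the state.

In this letter we prove self-pinning to all orders, for chains of any length and bound states of any size. The Hamiltonian on an open chain of $L$ sites without double occupancy is $H=J(H_0+\ep V)$, where $\ep=t/J$ and
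\begin{align}
H_0=\sum_{x=1}^{L-1}\Big[&S^x_xS^x_{x+1}+S^y_xS^y_{x+1}\nonumber\\
&+\Delta\big(S^z_xS^z_{x+1}-\tfrac14n_xn_{x+1}\big)\Big].
\end{align}
The basic choice of $V$ is the projected hopping $V_{\rm hop}=-\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm H.c.})$. The anisotropy $\Delta=J_z/J_{\rm ex}$ is present in the proposal of Ref.~\cite{source}, where $\Delta\approx1.02$, but their main analysis sets it to one. We show that it decides the lifetime. At $\Delta=1$ the number of pairs can change in a time $J/t^2$. For almost every other $\Delta$, however close to one, it is conserved for longer than any power of $J/t$.

\textcolor{blue}{\em Model and bound states.}-- Time $\tau$ is measured in units of $\hbar/J$. We allow any perturbation $V(s)=\sum_xv_x(s)$ depending on the slow time $s=\ep\tau$, where $v_x$ is Hermitian, conserves the particle number, acts on the sites $x,\dots,x+r-1$, and obeys
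\begin{equation}\label{gevrey}
\|\partial_s^iv_x(s)\|\le b^{\,i+1}(i!)^2,\qquad i\ge0,
\end{equation}
for a constant $b\ge1$. This includes next-nearest-neighbor hopping, and finite-range exchange and density couplings of order $t$. It includes constant $V$. It also includes a \emph{ramp} $V(s)=f(s)V$, where $f(s)\propto\int_0^se^{-1/[u(1-u)]}du$ rises from $0$ to $1$ on $0\le s\le1$ and then stays at $1$. The ramp lasts a time $\hbar/t$.

A \emph{cluster} is a maximal run of occupied sites. On each cluster $H_0$ acts as an open XXZ chain. For $n\ge2$, the \emph{bound states} of length $n$ are the lowest state with $S^z=0$ for even $n$, and the lowest states with $S^z=\pm\frac12$ for odd $n$. Their energy is $e_n(\Delta)$. For $n=2,3$ they continue the states $\mathrm{A},\mathrm{B},\mathrm{C}$ of Ref.~\cite{source}, with
\begin{equation}
e_2=-\tfrac12(1+\Delta),\qquad e_3=-\tfrac14\big(3\Delta+\sqrt{\Delta^2+8}\big).
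\end{equation}

Fix any finite set $\Sp$ of lengths $n\geq2$. For a \emph{content} $\nu=(\nu_n)_{n\in\Sp}$, let $\K_\nu$ be spanned by the states with $\nu_n$ bound states of length $n$, at any positions, and no other particles. On $\K_\nu$ the energy is $E_\nu=\sum_n\nu_ne_n$. Let $N_n$ count the bound states of length $n$; it is a sum of local projectors. The two charges used in Ref.~\cite{source}, $N_{\rm A}+\frac32(N_{\rm B}+N_{\rm C})$ and $N_{\rm B}-N_{\rm C}$, are fixed by the particle number and the magnetization. We shall show that every $N_n$ is separately conserved.

\textcolor{blue}{\em HSF without resonances.}-- Consider a chain of at most $m$ sites and a content $\nu$ that fits on it. Take the states that have $\sum_nn\nu_n$ particles and are orthogonal to $\K_\nu$, and find the distance from $E_\nu$ to the spectrum of $H_0$ on them. Let $\delta_m$ be the smallest such distance over all these chains and contents, capped at $1$. The competing states may contain clusters of any length, in any excited state.

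A real number $\Delta$ has \emph{finite transcendence type} if there are $C,\kappa$ such that
\begin{equation}\label{type}
|P(\Delta)|\ge\exp[-C(1+\deg P+\ln h_P)^\kappa]
\end{equation}
for every nonzero integer polynomial $P$, where $h_P$ is the largest modulus of a coefficient. Almost every real number has this property, and so does every nonzero rational multiple of $\pi$ (Sec.~\ref{sec:den}). An example near the isotropic point is $\Delta=\pi/3$.

\begin{theorem}\label{th1}
(a) For each $m$, $\delta_m>0$ for all but finitely many $\Delta$, and the exceptions are algebraic.

(b) If $\Delta$ has finite transcendence type, then $\delta_m\ge\exp(-e^{Cm})$ for all $m$.

(c) If $\Sp=\{2\}$, then for almost every $\Delta$, $\delta_m\ge e^{-Cm}$ for all $m$.

The constant $C$ depends on $\Delta$.
\end{theorem}

The main step is to show that no resonance holds identically in $\Delta$. Take a cluster of length $n$ with $k$ down spins. Give each spin configuration the sign $(-1)^{\sum x}$, summed over the positions of the down spins. The cluster Hamiltonian becomes
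\begin{equation}\label{graph}
h=-\tfrac12(\mathsf A+\Delta\mathsf W).
\end{equation}
Here $\mathsf A$ is the adjacency matrix of the connected graph whose edges exchange two antiparallel neighbors. The diagonal matrix $\mathsf W$ counts antiparallel bonds and is the degree matrix of that graph. By Rellich's theorem \cite{Kato}, the eigenvalues can be labeled as real-analytic functions of $\Delta$, which we call branches. By the Perron--Frobenius theorem the lowest eigenvalue is simple for all $\Delta$, so it is one branch.

Every eigenvalue of $H_0$ is a sum of branches $\lambda_j$, one for each cluster. Suppose that the cluster lengths $n_j$ satisfy $\sum_jn_j=\sum_nn\nu_n$ and that
\begin{equation}\label{identity}
\sum_j\lambda_j(\Delta)=\sum_n\nu_ne_n(\Delta)\quad\text{for all }\Delta .
\end{equation}
We evaluate this identity in three places.

(i) At $\Delta=-1$, $2h=\mathsf W-\mathsf A$ is a graph Laplacian. Its lowest branch vanishes and all others are positive. The right side of Eq.~(\ref{identity}) is zero, so every $\lambda_j$ is the lowest branch at its magnetization.

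(ii) For a lowest branch $\lambda$, as $\Delta\to+\infty$,
\begin{equation}
2[\lambda(-\Delta)-\lambda(\Delta)]/\Delta\to w:=\min\mathsf W+\max\mathsf W .
\end{equation}
A fully polarized cluster has $w=0$. Any other has $w=1+\min(2k,2n-2k,n-1)$. Hence $w\le n$, with equality exactly for the bound states. Equation~(\ref{identity}) gives $\sum_jw_j=\sum_nn\nu_n=\sum_jn_j$, so every cluster is a bound state.

(iii) At $\Delta=0$ the clusters are free-fermion chains. We prove in Sec.~\ref{sec:ind} that $e_2(0),e_3(0),\dots$ are linearly independent over $\mathbb Q$. The two sides of Eq.~(\ref{identity}) therefore contain the same lengths with the same multiplicities.

Thus Eq.~(\ref{identity}) holds only for states in $\K_\nu$. Section~\ref{sec:den} turns this into the bounds of Theorem~\ref{th1}. The simplest detuning is that of the process $3\mathrm A\leftrightarrow\mathrm{BC}$,
\begin{equation}\label{detune}
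3e_2-2e_3=\tfrac12\big(\sqrt{\Delta^2+8}-3\big)\approx\tfrac16(\Delta-1).
\end{equation}

\textcolor{blue}{\em Self-pinning to all orders.}-- Our main result concerns the exact dynamics. It involves a dressing $e^{-\Theta(s)}$, where $\Theta$ is an anti-Hermitian sum of local terms of strength $O(\ep)$, independent of the state. For a ramp, $\Theta(0)=0$, so the initial state below is the bare state $\psi$.

\begin{theorem}\label{th2}
Let $\psi\in\K_\nu$ be any unit vector, and let $\psi(\tau)$ evolve under $H$ from $e^{-\Theta(0)}\psi$. For small $\ep$ there are unit vectors $\chi(\tau)\in\K_\nu$, with $\chi(0)=\psi$, such that every local operator $O$ obeys
\begin{equation}\label{main}
\big|\langle O\rangle_{\psi(\tau)}-\langle O\rangle_{\chi(\tau)}\big|\le C_O\,\ep,\qquad0\le\tau\le T .
\end{equation}
One may take

(a) $T=\ep^{-q}$ for any given integer $q\geq1$, for all but finitely many $\Delta$;

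(b) $T=\ep^{-c\ln\ln(1/\ep)}$ if $\Delta$ has finite transcendence type;

(c) $T=\exp[c\ln^2(1/\ep)]$ for almost every $\Delta$ if $\Sp=\{2\}$.

The constants $c>0$, $C_O$ and the threshold for $\ep$ are independent of $L$, $\nu$ and $\psi$. The constant $C_O$ depends on $O$ only through its norm and the length of its support.
\end{theorem}

Since $N_n=\nu_n$ on $\K_\nu$, it follows that
\begin{equation}
\big|\langle N_n\rangle_{\psi(\tau)}-\nu_n\big|\le C\ep L,\qquad 0\le\tau\le T .
\end{equation}
The density of isolated particles, or of clusters of any fixed length outside $\Sp$, stays $O(\ep)$. The two diagnostics of Ref.~\cite{source}, $\sum_xn_xn_{x+1}$ and $\sum_xn_xn_{x+1}n_{x+2}$, stay within $O(\ep L)$ of $\sum_n(n-1)\nu_n$ and $\sum_n(n-2)\nu_n$. By part (a), each power $q$ is reached throughout a punctured neighborhood of $\Delta=1$.

One may also switch on a constant $V$ suddenly. If the initial state is a bare product of bound states at definite positions, Eq.~(\ref{main}) holds with $\ep$ on the right replaced by $\ep\sqrt L$. The same times $T$ then apply to chains with $L\ll(J/t)^2$.

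The proof (Secs.~\ref{sec:loc}--\ref{sec:dyn}) uses a local Schrieffer--Wolff expansion \cite{DFFR,ADHH}, with the treatment of slow driving from Ref.~\cite{BDF}. The $N_n$ cannot be made conserved on the whole Hilbert space, where resonances exist for every $\Delta$. For example, two isolated particles with parallel spins merge at no energy cost. As in Ref.~\cite{YL}, we remove only the transitions that leave the chosen subspace. The role of the gap is played here by the holes together with Theorem~\ref{th1}. In $\K_\nu$ every local process is enclosed by two nearby holes, which cut the exchange couplings. A process of order $k$ therefore involves only the spectrum of a chain of $O(k)$ sites.

\textcolor{blue}{\em Nonthermalization within a subspace.}-- Theorem~\ref{th2} also pins positions. Call $\nu$ \emph{dense} if $\sum_n(n+1)\nu_n=L+1$, so that neighboring clusters are separated by exactly one hole and there are no other holes. For a single species, $\Sp=\{n\}$, a dense $\K_\nu$ has only one charge configuration. This crystal of period $n+1$ keeps its density profile up to $O(\ep)$ for the whole time $T$. For even $n$ the subspace is one-dimensional, so all local observables are frozen. In particular, $\lvert\mathrm{A0A0\cdots0A}\rangle$ is frozen for a time $\exp[c\ln^2(J/t)]$ at almost every $\Delta$.

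With two species, a dense $\K_\nu$ contains one charge configuration for each ordering of the clusters. At finite densities of both species there are exponentially many.

\begin{theorem}\label{th3}
Let $\Sp=\{n,n+d\}$, let $\nu$ be dense, and let $\psi\in\K_\nu$ have a definite ordering. Let $V(s)$ be nearest-neighbor hopping plus terms commuting with all $n_x$. For all but finitely many $\Delta$ and small $\ep$, the state of Theorem~\ref{th2} obeys
\begin{equation}
\big|\langle n_x\rangle_{\psi(\tau)}-\langle n_x\rangle_\psi\big|\le C(\ep+\ep^d\tau)
\end{equation}
for all $x$ and $\tau\ge0$, with $C$ independent of $L$ and $\psi$.
\end{theorem}

All orderings share the particle number, the energy $E_\nu$ and every $N_n$, and their magnetizations can be chosen equal. No ensemble determined by these quantities describes them for $\tau\ll(J/t)^d$. Since $d$ is arbitrary, the failure of thermalization within one subspace can be made to last for any power of $J/t$.

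Some values of $\Delta$ must be excluded, and the isotropic point is one of them.

\begin{proposition}\label{prop}
Let $\Delta=1$, $V=V_{\rm hop}$, $L=8$, and start from $\lvert\mathrm{A0A0A}\rangle$. For every small fixed $\sigma>0$, at $\tau=\sigma/\ep^2$ one has $\limsup_{\ep\to0}\langle N_2\rangle\le3-12\sigma^2$.
\end{proposition}

So Theorem~\ref{th2} is false at $\Delta=1$ already for $q=2$. This agrees with the partial pinning seen in Ref.~\cite{source}. The proof is in Sec.~\ref{sec:iso}.

\textcolor{blue}{\em Conclusion and outlook.}-- We have proved that the large-$J$ $t$-$J$ chain with generic anisotropy conserves the number of entangled bound states of each length for superpolynomial times, uniformly in system size. The protection comes from the arithmetic of the cluster energies and needs neither a gap nor disorder.

The results are asymptotic, and we have not estimated the constants at the value $t/J=0.05$ used in Ref.~\cite{source}. Equation~(\ref{detune}) suggests that an experiment should tune $|\Delta-1|$ well above $(t/J)^2$. The results concern finite times and make no claim about exact eigenstates. We do not treat dipolar tails, or a sudden quench of an infinite chain, which creates a finite density of defects. It also remains open whether, at $\Delta=1$, the span of all $\mathrm A,\mathrm B,\mathrm C$ configurations is closed to all orders.

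\begin{thebibliography}{99}
\bibitem{Sala} P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X \textbf{10}, 011047 (2020).
\bibitem{Khemani} V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B \textbf{101}, 174204 (2020).
\bibitem{MM} S. Moudgalya and O. I. Motrunich, Phys. Rev. X \textbf{12}, 011050 (2022).
\bibitem{Han} Y. Han, O. Hart, A. Khudorozhkov, and R. Nandkishore, arXiv:2604.06461.
\bibitem{ZYC} Z. Zhou, T.-H. Yang, and B.-T. Chen, arXiv:2604.05218.
\bibitem{RMH} A. Rutkowski, M. Mierzejewski, and J. Herbrych, arXiv:2605.17951.
\bibitem{source} Y.-B. Zhang, X.-C. Zhou, B.-Z. Wang, and X.-J. Liu, \emph{Quantum many-body dynamics for fermionic $t$-$J$ model simulated with atom arrays}, arXiv:2501.00552.
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{Gallone} M. Gallone, arXiv:2604.13781.
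\bibitem{DRV} W. De Roeck and V. Verreet, arXiv:1911.01998.
\bibitem{Else} D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X \textbf{10}, 021032 (2020).
\bibitem{YL} C. Yin and A. Lucas, Phys. Rev. Lett. \textbf{131}, 050402 (2023).
\bibitem{YSL} C. Yin, F. M. Surace, and A. Lucas, Phys. Rev. X \textbf{15}, 011064 (2025).
\bibitem{DRH} W. De Roeck and F. Huveneers, Commun. Math. Phys. \textbf{332}, 1017 (2014).
\bibitem{SSM} M. Schiulaz, A. Silva, and M. M\"uller, Phys. Rev. B \textbf{91}, 184202 (2015).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~II.
\bibitem{DFFR} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996).
\bibitem{BDF} S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. \textbf{361}, 997 (2018).
\bibitem{Chowla} S. Chowla, J. Number Theory \textbf{2}, 120 (1970).
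\bibitem{Girstmair} K. Girstmair, Manuscripta Math. \textbf{59}, 375 (1987).
\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed. (Springer, 2000).
\bibitem{Wald} M. Waldschmidt, J. Austral. Math. Soc. A \textbf{25}, 445 (1978).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).
\end{thebibliography}

\renewcommand{\thesection}{S-\arabic{section}}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\onecolumngrid
\newpage

\begin{center}
\large\textbf{Supplemental Material: Many-body self-pinning beyond all orders in the anisotropic fermionic $t$-$J$ chain}
\end{center}

\section{Linear independence of the bound-state energies}\label{sec:ind}

In this section we prove the fact used in step (iii). Detecting cotangent values by character sums is an idea of Chowla \cite{Chowla}; see also Ref.~\cite{Girstmair}. We use Dirichlet's theorem that $L(1,\xi)\ne0$ for every nonprincipal Dirichlet character $\xi$ \cite{Davenport}. For an odd character $\xi$ modulo $F_0$, the partial-fraction expansion of the cotangent then gives
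\begin{equation}\label{cot}
\sum_{a=1}^{F_0-1}\xi(a)\cot\frac{\pi a}{F_0}=\frac{2F_0}{\pi}L(1,\xi)\neq0 .
\end{equation}

\begin{lemma}
The numbers $e_n(0)$, $n\ge2$, are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Filling the lowest free-fermion levels gives $e_n(0)=-\sum_{j=1}^{\lfloor n/2\rfloor}\cos\frac{\pi j}{n+1}$. With $\theta_n=\pi/(2n+2)$, summing the cosines gives
\begin{equation}
x_n:=1-2e_n(0)=\begin{cases}\csc\theta_n,&n\text{ even},\\ \cot\theta_n,&n\text{ odd}.\end{cases}
\end{equation}
Since $e_2(0)=-\frac12$, it suffices to show that $1,x_3,x_4,\dots$ are independent. Put $f_n=n+1$ for even $n$ and $f_n=2n+2$ for odd $n$. The $f_n$ are distinct. The cosine sum shows that $x_n\in\mathbb Q(\zeta_{f_n})$, where $\zeta_f=e^{2\pi i/f}$.

For $n\ge3$ there is an even primitive character $\omega$ modulo $f_n$. Indeed, $f_n\ge5$ and $f_n\not\equiv2\pmod4$. The moduli $3$ and $4$ each have one primitive character, which is odd, and every prime power $\ge5$ has primitive characters of both parities. We can thus adjust the parity of a product unless $f_n=12$, and in that case the product is even.

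Suppose there is a nontrivial relation. Among the indices that occur in it, let $n$ have the largest $f_n$, and let $\omega$ be as above. Let $F$ be a common multiple of the numbers $4(n'+1)$ over all indices $n'$ that occur. Define the $\mathbb Q$-linear map
\begin{equation}
\mathcal T(y)=\sum_{a\in(\mathbb Z/F)^\times}\omega(a)\sigma_a(y),\qquad\sigma_a(\zeta_F)=\zeta_F^a .
\end{equation}
If $f\mid F$ and $f<f_n$, primitivity implies that $\omega$ is nontrivial on the subgroup $a\equiv1\pmod f$. This subgroup fixes $\mathbb Q(\zeta_f)$, so $\mathcal T$ vanishes on that field. Applying $\mathcal T$ to the relation gives $\mathcal T(x_n)=0$.

Let $\omega_4$ be the nontrivial character modulo $4$, so that $\sigma_a(i)=\omega_4(a)i$. Then $\sigma_a(x_n)$ equals $\omega_4(a)\csc a\theta_n$ for even $n$ and $\omega_4(a)\cot a\theta_n$ for odd $n$. Put $F_0=4n+4$ for even $n$ and $F_0=2n+2$ for odd $n$, and view $\xi=\omega\omega_4$ as an odd character modulo $F_0$. For odd $n$, $\mathcal T(x_n)$ is a positive multiple of the sum in Eq.~(\ref{cot}). For even $n$, write
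\begin{equation}
\csc a\theta_n=\cot\frac{\pi a}{F_0}-\cot\frac{2\pi a}{F_0}.
\end{equation}
The second term sums to zero, because $a\mapsto a+F_0/2$ preserves it and changes the sign of $\xi$. Again $\mathcal T(x_n)$ is a positive multiple of the sum in Eq.~(\ref{cot}). This contradicts $\mathcal T(x_n)=0$.
\end{proof}

\section{Size of the energy denominators}\label{sec:den}

In this section we complete the proof of Theorem~\ref{th1}. A \emph{block} of $H_0$ is specified by a charge configuration and the magnetization of each cluster. On a block, $H_0$ has the form (\ref{graph}) for a product of connected graphs. On at most $m$ sites the block has dimension at most $2^m$, and $\|\mathsf A\|,\|\mathsf W\|\le m$.

\subsection{General bound states}

Let $\lambda$ be a branch that enters the definition of $\delta_m$, and let $h$ be its block. Let $h'$ be a block containing a state of $\K_\nu$. Then $g=2(\lambda-E_\nu)$ is a branch of
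\begin{equation}
\mathsf M(\Delta)=2(h\otimes1-1\otimes h').
\end{equation}
This matrix has size $D\le4^m$, and its entries are integer polynomials in $\Delta$ of degree at most one. Steps (i)--(iii) show that $g\not\equiv0$.

Let $P(\Delta)$ be the product of all branches of $\mathsf M$ that do not vanish identically. Up to sign, $P$ is the lowest nonzero coefficient of the characteristic polynomial. It is therefore a nonzero integer polynomial of degree at most $D$. For complex $|\Delta|=1$ we have $\|\mathsf M\|\le4m$, so $|P(\Delta)|\le(1+4m)^D$. Cauchy's estimate gives $h_P\le(1+4m)^D$. For real $\Delta$ every branch has modulus at most $2m(1+|\Delta|)$. Hence
\begin{equation}
|g(\Delta)|\ge|P(\Delta)|\,[2m(1+|\Delta|)]^{-D}.
\end{equation}
Finitely many polynomials $P$ occur for each $m$, which proves (a). Since $1+\deg P+\ln h_P\le e^{Cm}$, Eq.~(\ref{type}) proves (b).

Almost every $\Delta$ satisfies Eq.~(\ref{type}). There are at most $e^{Cj^2}$ integer polynomials with $\deg P\le j$ and $\ln h_P\le j$. For a nonzero one, $|P(\Delta)|<e^{-j^4}$ forces $\Delta$ to lie within $e^{-j^3}$ of a root. These sets have total measure at most $2je^{Cj^2-j^3}$, which is summable in $j$. The Borel--Cantelli lemma gives Eq.~(\ref{type}) with $\kappa=4$ for almost every transcendental $\Delta$.

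For $\pi$, Ref.~\cite{Wald} gives $\ln|P(\pi)|\ge-Cj(\ln h+j\ln j)(1+\ln j)$ for nonzero $P$ with $\deg P\le j$ and $\max(h_P,16)\le h$, with an absolute constant $C$. Clearing denominators extends Eq.~(\ref{type}) to nonzero rational multiples of $\pi$.

\subsection{Singlet pairs}

For $\Sp=\{2\}$ the particle number $N$ is even and $E_\nu=-N(1+\Delta)/4$. Put $u=1/(1+\Delta)$ and $\mathsf L=\mathsf W-\mathsf A$. On a block of dimension $D\le2^m$,
\begin{equation}
2u(h-E_\nu)=u\mathsf L-\mathsf W+N/2 .
\end{equation}
The nonzero eigenvalues of the connected Laplacian $\mathsf L$ are at least $D^{-2}$. To see this, note that a real unit vector with zero sum has an entry of modulus at least $D^{-1/2}$ and an entry of the opposite sign. Apply the Cauchy--Schwarz inequality along a path joining them.

Let $\mu(u)$ be a branch with unit eigenvector $\phi=a\phi_0+\phi_\perp$, where $\phi_0$ is the constant unit vector and $\phi_\perp\perp\phi_0$. The Hellmann--Feynman formula gives
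\begin{equation}
\mu'(u)=\langle\phi|\mathsf L|\phi\rangle\ge\|\phi_\perp\|^2/D^2 .
\end{equation}
Restrict $u$ to a bounded interval. Suppose first that $\mathsf W$ is not constant on the block. The eigenvalue equation reads
\begin{equation}
a(\mathsf W-N/2+\mu)\phi_0=(u\mathsf L-\mathsf W+N/2-\mu)\phi_\perp .
\end{equation}
Two diagonal entries of $\mathsf W$ differ by at least one, so the left side has norm at least $|a|/\sqrt{2D}$. The right side has norm at most $Cm\|\phi_\perp\|$. As $|a|^2+\|\phi_\perp\|^2=1$, we obtain $\mu'\ge e^{-Cm}$.

If $\mathsf W$ is constant, every branch is linear. All but one have slope at least $D^{-2}$. The remaining one is the constant integer $N/2-\mathsf W$, which by steps (i)--(iii) is nonzero unless the state lies in $\K_\nu$.

Hence, for $\eta<1$, each relevant branch satisfies $|\mu(u)|<\eta$ on a set of measure at most $2\eta e^{Cm}$. There are at most $3^{m+1}$ branches. Take $\eta=e^{-C'm}$ with $C'$ large. By the Borel--Cantelli lemma, almost every $u$ has $\delta_m\ge e^{-C''m}$ for all large $m$. Since $\delta_m$ is nonincreasing, a larger constant covers all $m$. This proves (c).

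\section{Local elimination of transitions}\label{sec:loc}

In this section we solve the Schrieffer--Wolff equation for one local term. By the Jordan--Wigner transformation we regard the system as a chain of three-state sites; even operators on an interval stay on that interval. The sites $0$ and $L+1$ count as empty. Put $\ell=\max\Sp$, and let $X^+$ be the interval $X$ enlarged by $\ell+1$ sites on each side, within the chain.

\begin{lemma}\label{lem:loc}
Let $W$ be a Hermitian, number-conserving operator on an interval $X$. Let $m\geq|X|+2\ell$ and $\delta_m>0$. There is an anti-Hermitian, number-conserving operator $\Theta[W]$ on $X^+$, depending linearly on $W$, such that
\begin{equation}
\|\Theta[W]\|\le2^{m+1}\delta_m^{-1}\|W\|
\end{equation}
and $W+[\Theta[W],H_0]$ maps every $\K_\nu$ into itself.
\end{lemma}

\begin{proof}
Consider the intervals $Y\supseteq X$ that extend $X$ by at most $\ell$ sites on each side. Let $\Pi_Y$ project onto the states in which $Y\setminus X$ is occupied and the two sites adjacent to $Y$ are empty. The $\Pi_Y$ are mutually orthogonal and commute with $W$ and $H_0$. On $\K_\nu$ they sum to the identity, since no cluster is longer than $\ell$. On the range of $\Pi_Y$, $H_0$ is the sum of the open-chain Hamiltonian $H_Y$ and terms acting away from $Y$.

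Fix $Y$. Let $P_\mu$ project onto the subspace $\K_\mu$ of the chain $Y$, and put $P=\sum_\mu P_\mu$. Let $G_\mu$ be the inverse of $H_Y-E_\mu$ on the states that have $\sum_nn\mu_n$ particles in $Y$ and are annihilated by $P_\mu$, extended by zero. Then $\|G_\mu\|\le\delta_m^{-1}$. The operators $P_\mu$ and $G_\mu$ commute with all $n_x$. Define
\begin{equation}\label{theta}
K_Y=\sum_\mu G_\mu\big(1-\tfrac12P\big)WP_\mu,\qquad\Theta[W]=\sum_Y\Pi_Y(K_Y-K_Y^\dagger).
\end{equation}
Each $K_Y$ commutes with $\Pi_Y$, and there are at most $2^m$ contents $\mu$. This gives the norm bound. Since $W$ conserves the particle number,
\begin{equation}
[K_Y,H_Y]=-\sum_\mu(1-P_\mu)\big(1-\tfrac12P\big)WP_\mu=-(1-P)WP-\tfrac12\sum_{\mu\ne\mu'}P_{\mu'}WP_\mu .
\end{equation}
Adding the adjoint, we find that on the range of $\Pi_Y$
\begin{equation}
W+[\Theta[W],H_0]=(1-P)W(1-P)+\sum_\mu P_\mu WP_\mu .
\end{equation}
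For a state of $\K_\nu$ in this range, $P=1$. The last sum preserves the content inside $Y$ and does not act outside $Y$.
\end{proof}

\section{Normal form to order $p$}\label{sec:nf}

In this section we iterate Lemma~\ref{lem:loc} and bound the remainder. Fix an order $p\ge1$ and put $\eta=1/(2bp)$. For a sum $\Phi=\sum_X\Phi_X(s)$ over intervals and for $0\le j\le p$, define
\begin{equation}
|\Phi_X|_j=\sum_{i=0}^j\frac{\eta^i}{i!}\sup_s\|\partial_s^i\Phi_X\|,\qquad
\|\Phi\|_{\kappa,j}=\max_x\sum_{X\ni x}e^{\kappa|X|}|\Phi_X|_j .
\end{equation}
The norm $|\cdot|_j$ is submultiplicative, and $|\partial_s\Phi_X|_{j-1}\le2bp^2|\Phi_X|_j$. Equation~(\ref{gevrey}) gives $|v_x|_p\le2b$. Hence we can fix a constant $M\ge2(\|H_0\|_{2,p}+\|V\|_{2,p}+1)$ independent of $p$ and $L$.

We assign $[\Phi_X,\Psi_{X'}]$ to the interval $X\cup X'$; it vanishes unless $X$ and $X'$ overlap. Summing over overlapping pairs and using $|X|e^{-a|X|}\le1/(ea)$ gives
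\begin{equation}
\|[\Phi,\Psi]\|_{\kappa-a,j}\le\frac4{ea}\|\Phi\|_{\kappa,j}\|\Psi\|_{\kappa,j}\qquad(0<a\le\kappa).
\end{equation}
Applying this $n$ times with $a=1/n$, and using $(n/e)^n\le n!$, we get
\begin{equation}\label{nested}
\|\ad_\Phi^n\Psi\|_{1,j}\le n!\,(4\|\Phi\|_{2,j})^n\|\Psi\|_{2,j}.
\end{equation}

For $\Theta=\sum_{k=1}^p\ep^k\Theta_k(s)$, the state $e^\Theta\psi(\tau)$ evolves under
\begin{equation}\label{rot}
\tilde H(\ep)=\sum_{n\ge0}\frac{\ad_\Theta^n(H_0+\ep V)}{n!}+i\ep\sum_{n\ge0}\frac{\ad_\Theta^n(\partial_s\Theta)}{(n+1)!}.
\end{equation}
For $k\le p$, the coefficient of $\ep^k$ is $D_k=W_k+[\Theta_k,H_0]$. Here $W_1=V$, and $W_k$ depends only on $\Theta_1,\dots,\Theta_{k-1}$. The local terms $W_{k,X}$ are Hermitian and conserve the particle number. We choose
\begin{equation}
\Theta_k=\sum_X\Theta[W_{k,X}],
\end{equation}
assigning each term to $X^+$. By Lemma~\ref{lem:loc}, $H_{\rm eff}=H_0+\sum_{k=1}^p\ep^kD_k$ preserves every $\K_\nu$. If all derivatives of $V$ vanish at $s=0$, then by induction so do those of every $\Theta_k$. Thus $\Theta(0)=0$ for a ramp.

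\begin{lemma}\label{lem:nf}
Put $\alpha=r+4\ell+6$ and assume $\delta_{\alpha p}>0$. There is a threshold
\begin{equation}\label{thr}
\ep_p\ge C^{-p}\prod_{k=1}^p\delta_{\alpha k}^{2/k}
\end{equation}
such that for $0<\ep\le\ep_p$ the remainder $R=\tilde H-H_{\rm eff}$ obeys
\begin{equation}
\|R\|_{1,0}\le M\ep^{(p+1)/2},\qquad\|H_{\rm eff}\|_{1,0}\le2M,\qquad\|\Theta\|_{2,0}\le C\ep .
\end{equation}
The constant $C$ is independent of $p$ and $L$.
\end{lemma}

\begin{proof}
\emph{Ranges.} Put $g=2\ell+2$, so that $\alpha=r+2g+2$. We claim that the terms of $W_k$ have length at most $\alpha k-2g-2$, and hence those of $\Theta_k$ at most $\alpha k-g-2$. This holds for $k=1$. A term of $W_k$ built on $H_0$ contains at least two generators, of total order $k$, so its length is at most $2+\alpha k-2(g+2)$. Any other term contains generators of total order $k-1$ and at most one $v_x$, so its length is at most $r+\alpha(k-1)$. Both numbers equal $\alpha k-2g-2$, which proves the claim.

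If $x\in X^+$, then $X$ contains one of $2\ell+3$ sites near $x$. The map $W\mapsto\Theta[W]$ commutes with $\partial_s$. Lemma~\ref{lem:loc} with $m=\alpha k$ therefore gives
\begin{equation}\label{step}
\|\Theta_k\|_{2,j}\le(2\ell+3)e^{2\alpha k}2^{\alpha k+1}\delta_{\alpha k}^{-1}\|W_k\|_{1,j}\le C_1^k\delta_{\alpha k}^{-1}\|W_k\|_{1,j}
\end{equation}
for a constant $C_1\ge1$.

\emph{Norms.} Define the decreasing sequence
\begin{equation}
\rho_0=\frac1{2bp^2},\qquad\rho_k=\frac{\delta_{\alpha k}^{1/k}}{9C_1M}\,\rho_{k-1}.
\end{equation}
We prove $\|\Theta_k\|_{2,p+1-k}\le\rho_k^{-k}$ by induction. Assume it for all orders below $k$, where $k\le p+1$. For complex $|z|\le\rho_{k-1}/9$, put $\Theta^{<k}=\sum_{j<k}z^j\Theta_j$. This vanishes for $k=1$, and for $k\geq2$
\begin{equation}
\|\Theta^{<k}\|_{2,p+2-k}\le\sum_{j\geq1}9^{-j}=\tfrac18,\qquad\|z\,\partial_s\Theta^{<k}\|_{2,p+1-k}\le1 .
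\end{equation}
Insert $\Theta^{<k}$ and $z$ in Eq.~(\ref{rot}). By Eq.~(\ref{nested}), the series is analytic on this disk and has $\|\cdot\|_{1,p+1-k}$ norm at most $M$. For $k\le p$ its $k$th Taylor coefficient is $W_k$, so Cauchy's estimate gives $\|W_k\|_{1,p+1-k}\le M(9/\rho_{k-1})^k$. Equation~(\ref{step}) closes the induction.

The case $k=p+1$ shows that $\|\tilde H(z)\|_{1,0}\le M$ for $|z|\le\rho_p/9$. Set $\ep_p=(\rho_p/18)^2$, which satisfies Eq.~(\ref{thr}). For $\ep\le\ep_p$ we have $9\ep/\rho_p\le\sqrt\ep/2$, and
\begin{equation}
\|R\|_{1,0}\le M\sum_{k>p}(9\ep/\rho_p)^k\le M\ep^{(p+1)/2}.
\end{equation}
The bound on $H_{\rm eff}=\tilde H-R$ follows. Finally, $\|\Theta_1\|_{2,0}\le C_1\delta_\alpha^{-1}\|V\|_{1,0}$ by Eq.~(\ref{step}), and the higher orders contribute at most $\sum_{k\ge2}(\ep/\rho_p)^k\le\ep$.
\end{proof}

\section{Dynamics of local observables}\label{sec:dyn}

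In this section we prove Theorems~\ref{th2} and \ref{th3}.

\subsection{Proof of Theorem~\ref{th2}}

Let $\ep\le\ep_p$, and let $\chi(\tau)$ evolve from $\psi$ under $H_{\rm eff}$. It stays in $\K_\nu$. The state $\tilde\psi(\tau)=e^\Theta\psi(\tau)$ evolves from the same $\psi$ under $H_{\rm eff}+R$. If $O$ is supported on an interval $Z$, then
\begin{equation}
\big|\langle O\rangle_{\psi(\tau)}-\langle O\rangle_{\tilde\psi(\tau)}\big|\le\|[\Theta,O]\|\le2|Z|\,\|\Theta\|_{0,0}\|O\|\le C_O\ep .
\end{equation}

Let $O(\tau,\tau')$ be the Heisenberg evolution of $O$ under $H_{\rm eff}$ between the times $\tau'$ and $\tau$. We use the Lieb--Robinson bound for time-dependent interactions \cite{NSY}, with decay function $e^{-y/2}(1+y)^{-2}$. Since $\|H_{\rm eff}\|_{1,0}\le2M$, it gives constants $C$ and $v$ depending only on $M$ such that, for any operator $B$ on a set $X$ disjoint from $Z$,
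\begin{equation}
\|[B,O(\tau,\tau')]\|\le C|Z|\,\|B\|\,\|O\|\,e^{v|\tau-\tau'|-{\rm dist}(X,Z)/2}.
\end{equation}
Group the terms $R_X$ by a site of $X$ nearest to $Z$. Use the trivial commutator bound within distance $2v\tau$ of $Z$, and the Lieb--Robinson bound beyond it. Duhamel's formula then gives
\begin{equation}
\big|\langle O\rangle_{\tilde\psi(\tau)}-\langle O\rangle_{\chi(\tau)}\big|\le\int_0^\tau\|[R(\ep\tau'),O(\tau,\tau')]\|\,d\tau'\le C_O\,\ep^{(p+1)/2}\tau(1+\tau).
\end{equation}
Thus Eq.~(\ref{main}) holds with $T=\ep^{-(p-1)/4}$ whenever $\ep\le\ep_p$, with constants independent of $p$. It remains to choose $p$.

For (a), take $p=4q+1$. By Theorem~\ref{th1}(a), $\ep_p>0$ for all but finitely many $\Delta$. For (b), Theorem~\ref{th1}(b) and Eq.~(\ref{thr}) give $\ep_p\ge\exp(-e^{C'p})$, so we take $p=\lfloor\ln\ln(1/\ep)/C'\rfloor$. For (c), Theorem~\ref{th1}(c) gives $\ep_p\ge e^{-C'p}$, so we take $p=\lfloor\ln(1/\ep)/C'\rfloor$. \hfill$\square$

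\subsection{Sudden quench}

Let $V$ be constant, and let $\psi$ be a product of bound states at definite positions. In Eq.~(\ref{theta}), $\psi$ lies in the range of a single $\Pi_YP_\mu$, and $P_\mu K_YP_\mu=0$. Hence every local term $\Theta_X$ has zero expectation in $\psi$. If ${\rm dist}(X,X')>\ell$, no cluster meets both intervals, so $\langle\Theta_X^\dagger\Theta_{X'}\rangle_\psi$ factorizes and vanishes. Summing over the remaining pairs gives
\begin{equation}
\|e^{-\Theta}\psi-\psi\|^2\le\|\Theta\psi\|^2\le\sum_X(|X|+2\ell)\|\Theta_X\|\,\|\Theta\|_{0,0}\le(2\ell+1)L\|\Theta\|_{0,0}^2\le CL\ep^2 .
\end{equation}
Unitary evolution preserves the distance between the bare and dressed states. This proves the bound $C_O\ep\sqrt L$ stated in the main text.

\subsection{Proof of Theorem~\ref{th3}}

Label a charge configuration by its hole positions $y_1<y_2<\cdots$. For configurations with equally many holes, use the distance $\sum_j|y_j-y_j'|$. An operator has \emph{degree} at most $k$ if it connects only configurations at distance at most $k$. Degrees add under products. Here $V$ has degree at most one, while $H_0$, $\Pi_Y$, $P_\mu$ and $G_\mu$ have degree zero. By induction, $\Theta_k$ and $D_k$ have degree at most $k$.

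In a dense configuration, $y_j=j(n+1)+d\,l_j$, where $l_j$ counts the long clusters among the first $j$. Distinct orderings are therefore at distance at least $d$. Since $D_k$ preserves $\K_\nu$, it commutes with every $n_x$ on $\K_\nu$ for $k<d$. Fix $p=4d+1$. Then
\begin{equation}
\Big|\frac{d}{d\tau}\langle n_x\rangle_{\chi(\tau)}\Big|\le\sum_{k=d}^p\ep^k\|[D_k,n_x]\|\le C\ep^d .
\end{equation}
Together with Theorem~\ref{th2}(a), this proves the claim for $\tau\le\ep^{-d}$. For larger $\tau$ the claim is trivial if $C\ge1$. \hfill$\square$

\section{The isotropic resonance}\label{sec:iso}

In this section we prove Proposition~\ref{prop}. At $\Delta=1$ the bound states are
\begin{equation}
\lvert\mathrm A\rangle=\frac{\lvert\uparrow\downarrow\rangle-\lvert\downarrow\uparrow\rangle}{\sqrt2},\qquad
\lvert\mathrm B\rangle=\frac{\lvert\uparrow\downarrow\downarrow\rangle-2\lvert\downarrow\uparrow\downarrow\rangle+\lvert\downarrow\downarrow\uparrow\rangle}{\sqrt6},
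\end{equation}
and the spin-reversed trimer $\lvert\mathrm C\rangle$. The states $\psi=\lvert\mathrm{A0A0A}\rangle$ and $\phi=\lvert\mathrm{B00C}\rangle$ both have energy $-3$. Let $P_0$ project onto this eigenvalue of $H_0$ at six particles, and put
\begin{equation}
F_1=P_0VP_0,\qquad F_2=-P_0V(1-P_0)(H_0+3)^{-1}VP_0 .
\end{equation}
One hop from either state produces clusters of lengths $1$, $2$ and $3$, whose energy is at least $-\frac52$. Hence $F_1\psi=F_1\phi=0$.

By degenerate perturbation theory in finite dimension \cite{Kato}, the state at $\tau=\sigma/\ep^2$ is $e^{-i\sigma(F_1/\ep+F_2)}\psi+O(\ep)$, up to a phase. As $\ep\to0$ this tends to $e^{-i\sigma QF_2Q}\psi$, where $Q$ projects onto the kernel of $F_1$ in the range of $P_0$.

Two paths contribute to $\langle\phi|F_2|\psi\rangle$, through the cluster lengths $(3,1,2)$ and $(2,1,3)$. In each, $\phi$ fixes the state of the trimer and $\psi$ fixes that of the pair, so the energy denominator is $\frac12$. Hopping preserves the order of the spins, so the two paths have the same spin overlap. Its modulus is $|\langle\mathrm{BC}|\mathrm{AAA}\rangle|=(\sqrt3/2)^2/\sqrt2$. Thus
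\begin{equation}
|\langle\phi|F_2|\psi\rangle|=2\cdot2\cdot\frac{3}{4\sqrt2}=\frac3{\sqrt2},
\end{equation}
which is the amplitude found in Ref.~\cite{source}. The limiting probability of $\phi$ is $\frac92\sigma^2+O(\sigma^3)\ge4\sigma^2$ for small $\sigma$. Since $N_2\le3$ for six particles and $N_2\phi=0$, we obtain $\limsup_{\ep\to0}\langle N_2\rangle\le3-12\sigma^2$. \hfill$\square$

\end{document}
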